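\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OF}{\mathcal{O}_{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Es}{\operatorname{Av}_{\sigma}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sublattices of small volume and the ADC property]{Sublattices of small volume and the ADC property over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

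\begin{abstract}
We prove a reverse Minkowski theorem for integral quadratic lattices whose constants do not depend on the ground field. In a positive definite classic integral lattice of rank $m$ over a totally real field of degree $d$, the vectors $x$ with $\Nm Q(x)\le X^{d}$ lie in $O_{X}(m^{\fl X}\log 2m)$ subspaces of dimension $O_{X}(1)$. The exponent $\fl X$ is best possible. As an application, we show for $n\ge3$ that a family of totally real fields has lattices of bounded rank $\ge n+3$ that are $n$-ADC up to a bounded denominator if and only if its root discriminants are bounded. Over such a family, every universal lattice can be replaced, at a polynomial cost in the rank, by one whose orthogonal components have bounded rank.
\end{abstract}
\maketitle

\section{Introduction}

Mordell \cite{Mo} showed in 1930 that five squares of integral linear forms suffice for every positive definite binary form with integral matrix. Much of the later theory asks when a rational representation of one form by another can be made integral. Clark \cite{Cl} named this the ADC property, after Aubry, Davenport and Cassels. He \cite{He} extended it to representations of lattices of rank $n$, and proved for $n\ge 2$ that the $n$-ADC lattices of rank $n+1$ are the maximal lattices of class number one. From rank $n+3$ on, $n$-ADC means the same as $n$-universal. The main question there is how large the rank must be as the field varies. For this question and its relatives see \cite{BK,KT,Ya1}, and the recent papers \cite{KKOY,KP,Ya2}.

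Many lower bounds for the rank rest on the principle that an integral lattice of small rank has few short vectors. Over $\mathbb Z$, Regev and Stephens-Davidowitz \cite{RS2} proved that a classic integral lattice of rank $m$ has at most $2\binom{m+2X-2}{2X-1}$ vectors with $Q(x)=X$. This is the integral case of their reverse Minkowski theorem \cite{RS1}. Over a totally real field of degree $d$ one usually passes to a trace form, as in \cite{KT,Ya1,Ya2}. For vectors with $\Tr Q(x)\le Xd$ this gives a polynomial in $m$ of degree about $2Xd$, so the bound deteriorates as the degree grows.

In this paper we show that the correct exponent is $\fl X$ over every totally real field. We also prove a structural statement in which the field does not appear at all (Theorem \ref{thm:cover}). We then apply these results to $n$-ADC and universal lattices (Theorems \ref{thm:ADC} and \ref{thm:components}).

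\medskip
\noindent\textbf{General settings.}

Our terminology is that of \cite{OM}. Let $F$ be a totally real number field of degree $d$, with ring of integers $\OF$, discriminant $\Delta_{F}$ and root discriminant $\delta_{F}=\Delta_{F}^{1/d}$. We write $\Nm$ and $\Tr$ for the absolute norm and trace. All lattices are totally positive definite $\OF$-lattices, with bilinear form $B$ and $Q(x)=B(x,x)$. A lattice $M$ is \emph{integral} if $Q(M)\subseteq\OF$, and \emph{classic integral} if $B(M,M)\subseteq\OF$. If $M$ is integral, then the lattice $M^{(2)}$ obtained by scaling $B$ by $2$ is classic integral. An integral lattice is \emph{universal} if it represents all totally positive elements of $\OF$. We denote by $I_{m}$ the sum of $m$ squares.

The volume of $N=\mathfrak a_{1}x_{1}\oplus\cdots\oplus\mathfrak a_{n}x_{n}$ is the ideal $\mathfrak v(N)=\mathfrak a_{1}^{2}\cdots\mathfrak a_{n}^{2}\det(B(x_{i},x_{j}))$. For a real number $X\ge1$ put
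\[
\mathcal S_{n}(M,X)=\{N\subseteq M \mid \rank N=n,\ \Nm\mathfrak v(N)\le X^{d}\}.
\]
In particular, $\OF x\in\mathcal S_{1}(M,X)$ whenever $0<\Nm Q(x)\le X^{d}$.

\begin{thm}\label{thm:cover}
For every $X\ge1$ there are constants $J$ and $C$, depending only on $X$, with the following property. Let $M$ be a classic integral lattice of rank $m$ over any totally real number field. Then there are at most
\[
C\,m^{\fl X}\log 2m
\]
subspaces of $FM$, each of dimension at most $J$, such that every member of $\mathcal S_{1}(M,X)$ lies in one of them.
\end{thm}

\begin{thm}\label{thm:count}
Let $X$, $J$ and $M$ be as in Theorem \ref{thm:cover}, and let $n\ge1$. There is a constant $C$, depending only on $n$ and $X$, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item The members of $\mathcal S_{n}(M,X)$ lie in at most $Cm^{n\fl X}\log2m$ subspaces of dimension at most $nJ$.
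\item $|\mathcal S_{n}(M,X)|\le C^{d}m^{n\fl X}$.
\item At most $C^{d}m^{\fl X}$ vectors $x\in M$ satisfy $\Tr Q(x)\le Xd$.
\end{enumerate}
\end{thm}

\begin{re}
(i) The exponent $\fl X$ in Theorems \ref{thm:cover} and \ref{thm:count}(iii) is optimal over every field. Indeed, $I_{m}$ has $\binom{m}{\fl X}$ vectors with coordinates in $\{0,1\}$ and $Q(x)=\fl X$, and a subspace of dimension $J$ contains at most $2^{J}$ of them.

(ii) The subspaces in Theorem \ref{thm:cover} cannot be replaced by lines. For $\theta\in\mathbb Q\pi$, the vectors $(2\cos\theta,2\sin\theta)$ have totally real integral coordinates and $Q(x)=4$. The factor $C^{d}$ in Theorem \ref{thm:count}(iii) is also needed for large $X$, as one sees from $I_{1}$ over fields of bounded root discriminant.
\end{re}

For the applications we allow a denominator in the ADC property, in the spirit of the $s$-integrability of Conway and Sloane \cite{CS}.

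\begin{defn}
Let $n$ and $k$ be positive integers. An integral lattice $M$ is \emph{$n$-ADC with denominator $k$} if it represents $kN=\{kx\mid x\in N\}$ for every integral lattice $N$ of rank $n$ such that $FM$ represents $FN$.
\end{defn}

For $k=1$ this is the notion of \cite{He}.

\begin{thm}\label{thm:ADC}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $n\ge1$. Over every totally real field $F$, the lattice $I_{8n}$ is $n$-ADC with some denominator $k\le C_{n}\delta_{F}^{32n^{2}}$, where $C_{n}$ depends only on $n$.
\item Let $n\ge3$. If $M$ has rank $m\ge n+3$ and is $n$-ADC with denominator $k$, then
\[
m\ge(\delta_{F}/C'_{k})^{d/(16k^{6})},
\]
where $C'_{k}$ depends only on $k$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ADC}
Let $n\ge3$, and let $\mathcal F$ be a set of totally real number fields. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The root discriminants of the fields in $\mathcal F$ are bounded.
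\item There are $k_{0}$ and $m_{0}$ such that every $F\in\mathcal F$ has a lattice of rank between $n+3$ and $m_{0}$ that is $n$-ADC with a denominator $k\le k_{0}$.
\end{enumerate}
\end{cor}

The last theorem uses the full independence of the field in Theorem \ref{thm:cover}. It applies, for instance, to all fields in a totally real class field tower.

\begin{thm}\label{thm:components}
For every $\delta\ge1$ there is a constant $C$ with the following property. Suppose that $\delta_{F}\le\delta$ and that $F$ has a universal lattice of rank $m$. Then $F$ has a universal lattice of rank at most $Cm^{C}$ that is an orthogonal sum of lattices of rank at most $C$.
\end{thm}

\begin{re}
These results do not classify the $n$-ADC lattices of rank $n+2$, and they do not determine the minimal rank of a universal lattice. We do not treat $n\le2$ in Theorem \ref{thm:ADC}(ii). All constants are effective, but they are very large.
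\end{re}

The usual proofs over $\mathbb Z$ use the fact that inner products of short vectors take boundedly many values. This fails when the field varies, so we work with minors instead. We show that a Gram matrix of bounded height agrees, at most entries of a large principal submatrix, with a matrix $L$ of bounded rank. We then show that $L$ is almost integral and almost positive semidefinite, and that subtracting $L$ lowers the height by almost $1$. Making sure that $L$ is nonzero costs one factor $m$. Thus the process stops after $\fl X$ steps.

Inductions that remove a structured part and lower a norm are familiar from Cohen's idempotent theorem and its quantitative form \cite{GS}. For a related result on Boolean matrices of bounded factorization norm, see \cite{BHT}. Theorem \ref{thm:ADC}(i) is proved separately, by the standard use of a spectral gap for Hecke operators, as in \cite{COU}.

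Section \ref{sec:systems} introduces the class of matrices on which the induction runs. In Section \ref{sec:approx} we construct the matrix of bounded rank, and in Section \ref{sec:split} we split it off. Theorems \ref{thm:cover} and \ref{thm:count} are proved in Section \ref{sec:cover}, and the applications in Section \ref{sec:ADC}.

\section{Matrices of bounded height}\label{sec:systems}

For a place $v$ of $F$, let $|\cdot|_{v}$ extend the usual real or $p$-adic absolute value on $\mathbb Q$, and put $d_{v}=[F_{v}:\mathbb Q_{v}]/d$. Thus $\prod_{v}|\alpha|_{v}^{d_{v}}=1$ for $\alpha\in F^{\times}$. The letter $\sigma$ always denotes a real place, and $\Es$ denotes the average over the $d$ real places.

\begin{defn}\label{defn:system}
Let $X>0$ and $\varepsilon\ge0$. An \emph{$(X,\varepsilon)$-system} consists of a finite set $A$, a symmetric matrix $G:A\times A\to F$, and real weights $s_{v}(a)>0$, equal to $1$ for almost all $v$, such that the following hold.
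\begin{enumerate}[label=\rm(S\arabic*)]
\item $|G(a,b)|_{v}\le s_{v}(a)s_{v}(b)$ for all $a,b\in A$ and all $v$.
\item $H(a):=\prod_{v}s_{v}(a)^{2d_{v}}\le X$ for all $a\in A$.
\item For each $\sigma$ there are vectors $x_{\sigma}(a)$ of length at most $1$ in a Euclidean space such that
\[
|G_{\sigma}(a,b)-\ip{x_{\sigma}(a)}{x_{\sigma}(b)}|\le\varepsilon\quad\text{for all }a,b\in A.
\]
\end{enumerate}
Here, for any matrix $L$ over $F$ indexed by elements of $A$, we write
\[
L_{\sigma}(a,b)=\frac{\sigma(L(a,b))}{s_{\sigma}(a)s_{\sigma}(b)}.
\]
\end{defn}

The restriction of an $(X,\varepsilon)$-system to a subset of $A$ is again an $(X,\varepsilon)$-system. By (S1) we have $|G_{\sigma}(a,b)|\le1$.

\begin{lem}\label{lem:liouville}
In an $(X,\varepsilon)$-system, suppose that $\det(G(a_{i},b_{j}))_{i,j\le\rho}\ne0$. Then
\[
\Es\log|\det(G_{\sigma}(a_{i},b_{j}))|\ge-\rho\log X.
\]
In particular, $G=0$ if $X<1$.
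\end{lem}
\begin{proof}
Let $D_{v}$ be the $v$-adic absolute value of the determinant, divided by $\prod_{i}s_{v}(a_{i})s_{v}(b_{i})$. The product formula and (S2) give
\begin{equation}\label{eq:product}
\prod_{v}D_{v}^{d_{v}}\ge X^{-\rho},
\end{equation}
and (S1) gives $D_{v}\le1$ at the finite places. For the last assertion take $\rho=1$.
\end{proof}

The next proposition is the main step. It is proved at the end of Section \ref{sec:split}.

\begin{prop}\label{prop:main}
For every $X>0$ there are $\varepsilon,c\in(0,1]$ and $J\ge1$, depending only on $X$, with the following property. Consider an $(X,\varepsilon)$-system with $\rank G\le m$, where $m\ge1$, and a probability measure $\mu$ on $A$. Then there is a subset $A'\subseteq A$ such that
\[
\mu(A')\ge c\,m^{-\fl X}\quad\text{and}\quad\rank G|_{A'\times A'}\le J.
\]
\end{prop}

\section{Approximation by a matrix of bounded rank}\label{sec:approx}

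Throughout this section $X\ge1$. Let $\nu$ be a probability measure on $A$ with support $A_{0}$. A symmetric matrix $L:A_{0}\times A_{0}\to F$ is a \emph{$\tau$-approximation of $G$ for $\nu$} if
\[
\nu\{b\in A_{0}\mid G(a,b)\ne L(a,b)\}\le\tau\quad\text{for every }a\in A_{0}.
\]

\begin{prop}\label{prop:approx}
There are $R\ge1$ and $\varepsilon_{0}>0$, depending only on $X$, and for each $\tau>0$ there is $C_{0}=C_{0}(X,\tau)$, with the following property. For every $(X,\varepsilon_{0})$-system and every probability measure $\mu$ on $A$, there is a probability measure $\nu\le C_{0}\mu$ for which $G$ has a $\tau$-approximation of rank at most $R$.
\end{prop}

It is essential that $R$ does not depend on $\tau$. Fix an integer $T>2^{34}X^{4}$, and put
\[
J_{0}=64^{T},\qquad R=2J_{0},\qquad\varepsilon_{0}=2^{-16}X^{-2}J_{0}^{-1/2}.
\]
A random sequence $w_{1},w_{2},\ldots$ is \emph{conditionally identically distributed} \cite{BPR} if, for every $l\ge0$, all terms $w_{t}$ with $t>l$ have the same conditional law given $w_{1},\ldots,w_{l}$.

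\begin{lem}\label{lem:cid}
Let $w_{1},\ldots,w_{2J_{0}}$ be a conditionally identically distributed sequence of elements of an $(X,\varepsilon_{0})$-system. Then for some $j$ with $1\le j\le J_{0}$, the matrix
\[
W_{j}=(G(w_{2i},w_{2i'-1}))_{1\le i,i'\le j}
\]
has expected rank less than $j/8$.
\end{lem}
\begin{proof}
Write $x_{l}=x_{\sigma}(w_{l})$, and let $P_{l}$ be the orthogonal projection onto the span of $x_{1},\ldots,x_{l}$. For $l\le J_{0}$ the number
\[
u(l)=\EE\Es|P_{l}x_{t}|^{2}
\]
does not depend on the choice of $t>l$. Hence $u$ is nondecreasing, with values in $[0,1]$. So there is $h\in\{1,64,\ldots,64^{T-1}\}$ with $u(64h)-u(h)\le1/T$. We take $j=32h$.

Let $W$ be the real matrix $(G_{\sigma}(w_{l},w_{t}))$, where $l\le2j$ is even and $t\le2j$ is odd. Let $\|\cdot\|_{1}$ denote the sum of the singular values. We use two standard facts. A matrix $(\ip{y_{l}}{z_{t}})$ has $\|\cdot\|_{1}\le(\sum|y_{l}|^{2})^{1/2}(\sum|z_{t}|^{2})^{1/2}$. Also, for a $j\times j$ matrix, $\|\cdot\|_{1}$ is at most $\sqrt j$ times the Hilbert--Schmidt norm.

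By (S3), $W$ differs from $(\ip{x_{l}}{x_{t}})$ by a matrix with $\|\cdot\|_{1}\le j^{3/2}\varepsilon_{0}$. In particular, $\|W\|_{1}\le2j$. For $l\le h$ we have $x_{l}=P_{h}x_{l}$, and we put $y_{l}=z_{l}=0$. For $l>h$ write
\[
x_{l}=P_{h}x_{l}+y_{l}+z_{l},\qquad y_{l}=(P_{l-1}-P_{h})x_{l},\qquad z_{l}=x_{l}-P_{l-1}x_{l}.
\]
The matrix $(\ip{P_{h}x_{l}}{x_{t}})$ has rank at most $h$. For $l>h$ we have $\EE\Es|y_{l}|^{2}=u(l-1)-u(h)\le1/T$, and therefore
\[
\EE\Es\|(\ip{y_{l}}{x_{t}})\|_{1}\le j/\sqrt T.
\]
Next, $\ip{z_{l}}{x_{t}}=0$ if $t<l$, and $\ip{z_{l}}{x_{t}}^{2}\le|P_{l}x_{t}|^{2}-|P_{l-1}x_{t}|^{2}$ if $t>l$. The case $t=l$ is excluded by parity. Thus the squared Hilbert--Schmidt norm of $(\ip{z_{l}}{x_{t}})$ has mean at most $j(u(2j)-u(h))\le j/T$, and
\[
\EE\Es\|(\ip{z_{l}}{x_{t}})\|_{1}\le j/\sqrt T.
\]
Let $S_{\sigma}$ be the sum of the singular values of $W$ other than the $h$ largest. It is at most the $\|\cdot\|_{1}$-distance from $W$ to any matrix of rank at most $h$. Hence
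\begin{equation}\label{eq:tail}
\EE\Es S_{\sigma}/j\le2/\sqrt T+\sqrt j\,\varepsilon_{0}<2^{-15}X^{-2}.
\end{equation}

A minor of $W$ of size $2h$ is bounded by the product of the $2h$ largest singular values. By the inequality of arithmetic and geometric means, this product is at most
\[
(2j/h)^{h}(S_{\sigma}/h)^{h}=(2^{11}S_{\sigma}/j)^{h}.
\]
If $\rank W_{j}\ge2h$, then Lemma \ref{lem:liouville} and Jensen's inequality give $\Es S_{\sigma}/j\ge2^{-11}X^{-2}$. By \eqref{eq:tail}, this event has probability less than $1/16$. So $\EE\rank W_{j}<2h+j/16=j/8$.
\end{proof}

\begin{lem}\label{lem:coupling}
Let $\nu$ be a probability measure on $A$ with support $A_{0}$, let $L:A\times A\to F$ be any matrix, and let $D\ge4$. Then at least one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a probability measure $\nu'\le2\nu$ for which $(L+L^{t})/2$ is a $(2/D)$-approximation of $G$.
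\item There is a symmetric function $q:A_{0}\times A_{0}\to[0,D]$, with $\int q(a,b)\,d\nu(b)=1$ for all $a\in A_{0}$, such that the measure $q\cdot(\nu\otimes\nu)$ gives mass at least $1/8$ to $\{(a,b)\mid G(a,b)\ne L(a,b)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal E$ be the set of pairs $(a,b)\in A_{0}\times A_{0}$ with $G(a,b)\ne L(a,b)$ or $G(b,a)\ne L(b,a)$. Consider the symmetric functions $p:A_{0}\times A_{0}\to[0,D]$ supported on $\mathcal E$ such that $r(a):=\int p(a,b)\,d\nu(b)\le1$ for all $a$. Choose one that maximizes $\int r\,d\nu$, and let $A_{1}=\{a\in A_{0}\mid r(a)<1\}$.

By maximality, $p=D$ on $\mathcal E\cap(A_{1}\times A_{1})$. So $\nu\{b\in A_{1}\mid(a,b)\in\mathcal E\}<1/D$ for all $a\in A_{1}$. If $\nu(A_{1})\ge1/2$, then (i) holds for the normalized restriction of $\nu$ to $A_{1}$.

Otherwise $\int r\,d\nu\ge1/2$. Put
\[
q(a,b)=\frac{p(a,b)}2+\frac{(1-r(a)/2)(1-r(b)/2)}{\int(1-r/2)\,d\nu}.
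\]
Then $q\le D/2+2\le D$, each row of $q$ has integral $1$, and $\mathcal E$ has mass at least $1/4$. Since $q$ is symmetric, (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Put $D=\max\{4,2/\tau\}$ and $C_{0}=2D^{J_{0}}$, and suppose that the conclusion fails. Starting from $\nu_{0}=\mu$, we construct random elements $a_{i},b_{i}\in A$ and random probability measures $\nu_{i}\le D^{i}\mu$ for $1\le i\le J_{0}$. All auxiliary choices are made by fixed rules.

Suppose that $i-1$ steps have been made. Choose a nonsingular submatrix $G(I,I')$ of $(G(a_{l},b_{l'}))_{l,l'<i}$ of maximal size, and put
\[
L(a,b)=G(a,I')\,G(I,I')^{-1}G(I,b),
\]
with $L=0$ if $I$ is empty. Then $(L+L^{t})/2$ has rank at most $R$. So case (i) of Lemma \ref{lem:coupling} is impossible for $\nu_{i-1}$, and we obtain a function $q$ as in case (ii). Draw $b_{i}$ from $\nu_{i-1}$, put $\nu_{i}=q(\cdot,b_{i})\nu_{i-1}$, and then draw $a_{i}$ from $\nu_{i}$.

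With conditional probability at least $1/8$ we have $G(a_{i},b_{i})\ne L(a_{i},b_{i})$. In that case, bordering $G(I,I')$ by the row $a_{i}$ and the column $b_{i}$ gives a larger nonsingular matrix. Hence $(G(a_{l},b_{l'}))_{l,l'\le j}$ has expected rank at least $j/8$ for every $j\le J_{0}$.

On the other hand, the conditional mean of $\nu_{i}$ given the first $i-1$ steps is $\nu_{i-1}$. Therefore, given the sequence $b_{1},a_{1},b_{2},a_{2},\ldots$ up to $b_{i}$ or up to $a_{i}$, every later term has law $\nu_{i}$. Unconditionally, every term has law $\mu$. So this sequence is conditionally identically distributed, which contradicts Lemma \ref{lem:cid}.
\end{proof}

\section{Splitting off the matrix of bounded rank}\label{sec:split}

An approximation $L$ equals $G$ at most entries. For the induction we need to control all of its entries, including those on the diagonal.

\begin{lem}\label{lem:heights}
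Let $X,R\ge1$ and $\eta>0$, and let $\tau>0$ be sufficiently small in terms of $X,R,\eta$. In an $(X,\varepsilon)$-system, let $L$ be a $\tau$-approximation of $G$ for $\nu$, with $\rank L\le R$. Then there are a subset $A_{1}$ of the support of $\nu$, with $\nu(A_{1})\ge3/4$, and numbers $t_{v}(a)\ge1$, almost all equal to $1$, such that for all $a,b\in A_{1}$ and all $v$,
\[
\sum_{v}d_{v}\log t_{v}(a)\le\eta\quad\text{and}\quad|L(a,b)|_{v}\le\kappa_{v}\,t_{v}(a)t_{v}(b)s_{v}(a)s_{v}(b).
\]
Here $\kappa_{v}=R^{2}$ if $v$ is real, and $\kappa_{v}=1$ otherwise.
\end{lem}
\begin{proof}
We may assume $L\ne0$. Let $b_{1},b_{2},\ldots$ index a basis of the column space of $L$, and put $f(a)=(L(a,b_{j}))_{j}$. As $L$ is symmetric, there is a bilinear form $\Phi$ over $F$ such that $L(a,b)=\Phi(f(a),f(b))$.

Call $a$ \emph{close} to a tuple $(w_{i})$ if there are numbers $t_{v}\ge1$, almost all equal to $1$, with $\sum_{v}d_{v}\log t_{v}\le\eta/2$, and with the following property. For each $v$ we can write $f(a)=\sum_{i}c_{i}f(w_{i})$ with $c_{i}\in F$, at most $R$ of them nonzero, and
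\[
|c_{i}|_{v}\,s_{v}(w_{i})\le t_{v}\,s_{v}(a)\quad\text{for all }i.
\]

Suppose that $w_{0},\ldots,w_{n}$ satisfy $L(w_{i},b_{j})=G(w_{i},b_{j})$ for all $i$ and $j$. We claim that all but at most $C_{1}=R+2\eta^{-1}R^{2}\log(RX)$ of the $w_{i}$ are close to the tuple of the others.

Let $\rho$ be the dimension of the span of the $f(w_{i})$. The claim is trivial if $\rho=0$. Otherwise choose $\rho$ coordinates $j$ onto which this span projects isomorphically. For $I\subseteq\{0,\ldots,n\}$ of size $\rho$ put
\[
D_{v}(I)=\frac{|\det(G(w_{i},b_{j}))_{i\in I,\,j}|_{v}}{\prod_{i\in I}s_{v}(w_{i})\prod_{j}s_{v}(b_{j})}.
\]
Then $D_{v}(I)\le1$ for finite $v$, and $D_{v}(I)\le\rho!$ for real $v$. Fix $I_{0}$ for which the determinant is nonzero. For $i\notin I_{0}$ put
\[
t_{v,i}=\max_{I}D_{v}(I)\Big/\max_{I\not\ni i}D_{v}(I).
\]
Expand $f(w_{i})$ in the basis indexed by a set $I\not\ni i$ that attains the second maximum. By Cramer's rule, the coefficients satisfy $|c_{l}|_{v}s_{v}(w_{l})\le t_{v,i}s_{v}(w_{i})$. For each $v$, at most $\rho$ indices $i$ have $t_{v,i}>1$. Moreover $t_{v,i}\le\max_{I}D_{v}(I)/D_{v}(I_{0})$, which equals $1$ for almost all $v$. So \eqref{eq:product} gives
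\[
\sum_{i\notin I_{0}}\sum_{v}d_{v}\log t_{v,i}\le\rho(\log\rho!+\rho\log X)\le R^{2}\log(RX),
\]
and the claim follows.

Now draw $w_{0},\ldots,w_{n}$ independently from $\nu$. By the claim and symmetry, the probability that $w_{0}$ is not close to $(w_{1},\ldots,w_{n})$ is at most $C_{1}/(n+1)+(n+1)R\tau$. Choose $n$, and then $\tau$, so that this is at most $1/64$ and $n^{2}\tau\le1/2$.

Draw two independent $n$-tuples $(w_{i})$ and $(w'_{i})$, and let $A_{1}$ be the set of elements close to both. By Markov's inequality, $\nu(A_{1})\ge3/4$ with probability at least $7/8$. With probability at least $1/2$ we have $L(w_{i},w'_{i'})=G(w_{i},w'_{i'})$ for all $i,i'$. Fix tuples with both properties. For $a\in A_{1}$, let $t_{v}(a)$ be the product of the two numbers $t_{v}$ attached to $a$. Expanding $f(a)$ in the $f(w_{i})$ and $f(b)$ in the $f(w'_{i})$, we obtain the bound for $L(a,b)$ from (S1).
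\end{proof}

\begin{prop}\label{prop:split}
Let $X,R\ge1$, $X'>X-1$ and $0<\varepsilon'\le1$. There are $\varepsilon,\tau>0$, depending only on these four numbers, with the following property.

In an $(X,\varepsilon)$-system, let $e\in A$, and let $\nu$ be a probability measure with support contained in $\{a\mid G(a,e)\ne0\}$. Let $L$ be a $\tau$-approximation of $G$ for $\nu$, with $\rank L\le R$. Then there is a set $A'$ with $\nu(A')\ge1/2$ on which $G-L$, with suitable weights, is an $(X',\varepsilon')$-system.
\end{prop}
\begin{proof}
For $0<\eta<1$ put $K=2(1+R^{2})/(\varepsilon'\sqrt\eta)$. Since $X<X'+1$, we can fix $\eta$ so small that
\begin{equation}\label{eq:eta}
X\exp(2\eta)(1+3\eta)(2K^{2})^{3\eta}\le X'+1\quad\text{and}\quad4\eta+\sqrt\eta\le\frac1{2X}.
\end{equation}
Put $\Lambda=8R/\eta$ and $\theta=(1+4R^{2})\sqrt\tau+\varepsilon$. Take $\tau$ and $\varepsilon$ so small that Lemma \ref{lem:heights} applies and
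\begin{equation}\label{eq:theta}
4\Lambda\theta\le\eta\varepsilon',\qquad2X\sqrt\theta\le1/8.
\end{equation}
Let $A_{1}$ and $t_{v}(a)$ be as in that lemma, and write $G'=G-L$.

\medskip
\noindent\textbf{Step I.} \emph{Both $L$ and $G'$ are nearly positive semidefinite.}

Fix $\sigma$, write $x=x_{\sigma}$, and let $A_{\sigma}=\{a\in A_{1}\mid t_{\sigma}(a)\le2\}$. We regard real matrices on $A_{\sigma}$ as integral operators on $\mathrm L^{2}(A_{\sigma},\nu)$. On $A_{\sigma}\times A_{\sigma}$ we have $|G'_{\sigma}|\le1+4R^{2}$. Hence each row of the symmetric matrix
\[
Z(a,b)=\ip{x(a)}{x(b)}-L_{\sigma}(a,b)
\]
has $\mathrm L^{2}$-norm at most $\theta$. In particular, $Z$ has operator norm at most $\theta$.

Let $\Pi(a,b)$ be the kernel of the orthogonal projection onto the column space of $L_{\sigma}$ in $\mathrm L^{2}(A_{\sigma},\nu)$. Then $\Pi L_{\sigma}=L_{\sigma}\Pi=L_{\sigma}$, and
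\[
\int_{A_{\sigma}}\Pi(a,b)^{2}\,d\nu(b)=\Pi(a,a),\qquad\int_{A_{\sigma}}\Pi(a,a)\,d\nu(a)\le R.
\]
For $a\in A_{\sigma}$ put
\[
y(a)=\int_{A_{\sigma}}\Pi(a,b)x(b)\,d\nu(b),\qquad z(a)=x(a)-y(a).
\]
Call $\sigma$ \emph{good} for $a\in A_{1}$ if $a\in A_{\sigma}$ and $\Pi(a,a)\le\Lambda$, and \emph{bad} otherwise.

If $\sigma$ is good for $a$ and $b$, then by the Cauchy--Schwarz inequality both
\[
\ip{y(a)}{x(b)}=(L_{\sigma}+\Pi Z)(a,b)\quad\text{and}\quad\ip{y(a)}{y(b)}=(L_{\sigma}+\Pi Z\Pi)(a,b)
\]
are within $\Lambda\theta$ of $L_{\sigma}(a,b)$. With (S3) and \eqref{eq:theta}, this gives
\begin{equation}\label{eq:near}
\begin{gathered}
|L_{\sigma}(a,b)-\ip{y(a)}{y(b)}|\le\eta,\qquad|G'_{\sigma}(a,b)-\ip{z(a)}{z(b)}|\le\eta\varepsilon',\\
|y(a)|^{2}+|z(a)|^{2}\le1+\eta.
\end{gathered}
\end{equation}
The Gram matrix of $z$ on $A_{\sigma}$ is $(1-\Pi)Z(1-\Pi)$, which has operator norm at most $\theta$. Therefore
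\begin{equation}\label{eq:bessel}
\int_{A_{\sigma}}\ip{z(a)}{x(e)}^{2}\,d\nu(a)\le\theta.
\end{equation}

For each $a\in A_{1}$, the proportion of real places with $t_{\sigma}(a)>2$ is at most $\eta/\log2<2\eta$. For each $\sigma$, the set of $a\in A_{\sigma}$ with $\Pi(a,a)>\Lambda$ has measure at most $\eta/8$. By Markov's inequality, there is $A_{2}\subseteq A_{1}$ with $\nu(A_{2})\ge5/8$ such that, for each $a\in A_{2}$, the proportion of bad places is at most $3\eta$.

\medskip
\noindent\textbf{Step II.} \emph{Most diagonal entries of $L$ are nonzero.}

Suppose that $a\in A_{2}$ and $L(a,a)=0$. At a good place, \eqref{eq:near} gives $|y(a)|\le\sqrt\eta$. As $\varepsilon\le\eta$, it follows that
\[
|G_{\sigma}(a,e)|\le\eta+\sqrt\eta+|\ip{z(a)}{x(e)}|.
\]
At a bad place we use $|G_{\sigma}(a,e)|\le1$. Since $G(a,e)\ne0$, Lemma \ref{lem:liouville} gives $\Es|G_{\sigma}(a,e)|\ge1/X$. So by \eqref{eq:eta},
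\[
\Es\bigl(\mathbf 1_{A_{\sigma}}(a)\,|\ip{z(a)}{x(e)}|\bigr)\ge\frac1{2X}.
\]
By \eqref{eq:bessel}, the left side has $\nu$-integral at most $\sqrt\theta$. Hence these elements $a$ have total measure at most $2X\sqrt\theta\le1/8$. Thus
\[
A'=\{a\in A_{2}\mid L(a,a)\ne0\}
\]
satisfies $\nu(A')\ge1/2$.

\medskip
\noindent\textbf{Step III.} \emph{The new weights.}

For $a\in A'$ put
\[
(p_{\sigma}(a),q_{\sigma}(a))=
\begin{cases}
(|y(a)|^{2}+\eta,\ |z(a)|^{2}+\eta)&\text{if $\sigma$ is good for $a$},\\
(K^{2}t_{\sigma}(a)^{2},\ K^{2}t_{\sigma}(a)^{2})&\text{if $\sigma$ is bad for $a$}.
\end{cases}
\]
Define $s'_{\sigma}(a)=q_{\sigma}(a)^{1/2}s_{\sigma}(a)$, and $s'_{v}(a)=t_{v}(a)s_{v}(a)$ for finite $v$. Let $x'_{\sigma}(a)=q_{\sigma}(a)^{-1/2}z(a)$ if $\sigma$ is good for $a$, and $x'_{\sigma}(a)=0$ otherwise.

We check (S1) and (S3) for $G'$. At the finite places, (S1) follows from Lemma \ref{lem:heights}. Suppose that $\sigma$ is good for both $a$ and $b$. Then \eqref{eq:near} gives
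\[
|G'_{\sigma}(a,b)|\le|z(a)||z(b)|+\eta\le(q_{\sigma}(a)q_{\sigma}(b))^{1/2},
\]
which is (S1). It also gives (S3) with $\varepsilon'$, because $q_{\sigma}\ge\eta$. Suppose next that $\sigma$ is bad for $a$. In all cases $q_{\sigma}(b)^{1/2}\ge t_{\sigma}(b)\sqrt\eta/2$, so
\[
|G'_{\sigma}(a,b)|\le(1+R^{2})t_{\sigma}(a)t_{\sigma}(b)\le\varepsilon'(q_{\sigma}(a)q_{\sigma}(b))^{1/2}.
\]
This gives both (S1) and (S3).

It remains to check (S2). Put $H^{*}=H(a)\prod_{v\text{ finite}}t_{v}(a)^{2d_{v}}$. The new height of $a$ is
\[
H'(a)=H^{*}\prod_{\sigma}q_{\sigma}(a)^{1/d}.
\]
We have $|L_{\sigma}(a,a)|\le p_{\sigma}(a)$ for all $\sigma$. So the product formula for $L(a,a)\ne0$, together with Lemma \ref{lem:heights}, gives
\[
1\le H^{*}\prod_{\sigma}p_{\sigma}(a)^{1/d}.
\]
The geometric mean is superadditive. Hence, by \eqref{eq:near} and \eqref{eq:eta},
\[
H'(a)+1\le H^{*}\prod_{\sigma}(p_{\sigma}(a)+q_{\sigma}(a))^{1/d}\le X\exp(2\eta)(1+3\eta)(2K^{2})^{3\eta}\le X'+1.\qedhere
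\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $\fl X$. If $X<1$, then $G=0$ by Lemma \ref{lem:liouville}.

Let $X\ge1$, and put $X'=(X-1+\fl X)/2$. Then $X'>X-1$ and $\fl{X'}=\fl X-1$. Let $\varepsilon',c',J'$ be the constants for $X'$. Take $R$ and $\varepsilon_{0}$ from Proposition \ref{prop:approx}. Then take $\tau$ and $\varepsilon\le\varepsilon_{0}$ from Proposition \ref{prop:split}, and finally $C_{0}=C_{0}(X,\tau)$.

If the indices of the zero rows of $G$ have measure at least $1/2$, we are done. Otherwise choose at most $m$ columns that span the column space of $G$. Every nonzero row has a nonzero entry in one of them. So there is $e\in A$ with
\[
\mu\{a\mid G(a,e)\ne0\}\ge\frac1{2m}.
\]
Apply Proposition \ref{prop:approx} to the normalized restriction of $\mu$ to this set. We obtain $\nu\le2C_{0}m\mu$, supported on this set, and a $\tau$-approximation $L$ of rank at most $R$. By Proposition \ref{prop:split}, $G-L$ is an $(X',\varepsilon')$-system on a set of $\nu$-measure at least $1/2$. Its rank is at most $(R+1)m$.

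By induction there is a set $A'$, with $\nu(A')\ge\frac12c'((R+1)m)^{1-\fl X}$, on which $G-L$ has rank at most $J'$. Then $G$ has rank at most $J'+R$ on $A'$, and
\[
\mu(A')\ge\frac{c'}{4C_{0}(R+1)^{\fl X-1}}\,m^{-\fl X}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:cover} and \ref{thm:count}}\label{sec:cover}

Let $M$ be classic integral of rank $m$. Let $A$ be the set of lines $a\subseteq FM$ with $M\cap a\in\mathcal S_{1}(M,X)$. Every member of $\mathcal S_{1}(M,X)$ spans such a line.

\begin{lem}\label{lem:boundedrank}
A subspace $U\subseteq FM$ of dimension $j$ contains at most $(X+1)^{jd}$ lines of $A$. In particular, $A$ is finite.
\end{lem}
\begin{proof}
Put $q=\fl X+1$ and $M_{0}=M\cap U$. For a line $a\subseteq U$, the image of $M\cap a$ in $M_{0}/qM_{0}$ is a cyclic submodule. There are at most $q^{jd}$ of these.

Suppose that distinct lines $a,b\in A$ give the same image, and let $N=(M\cap a)\oplus(M\cap b)$. Locally at each prime, $N$ has a basis with one vector in $qM$. Hence $\mathfrak v(N)\subseteq q^{2}\OF$. But Hadamard's inequality gives $\Nm\mathfrak v(N)\le X^{2d}<q^{2d}$, a contradiction.
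\end{proof}

\begin{lem}\label{lem:fractional}
Let $c$ and $J$ be as in Proposition \ref{prop:main}. For every probability measure $\mu$ on $A$, there is a subspace $U$ of dimension at most $J$, spanned by lines of $A$, such that $\mu\{a\mid a\subseteq U\}\ge c\,m^{-\fl X}$.
\end{lem}
\begin{proof}
Write $M\cap a=\mathfrak c_{a}x_{a}$ with a fractional ideal $\mathfrak c_{a}$. Put
\[
G(a,b)=B(x_{a},x_{b}),\qquad s_{\sigma}(a)=\sigma(Q(x_{a}))^{1/2},\qquad s_{v}(a)=\Bigl(\max_{\gamma\in\mathfrak c_{a}}|\gamma|_{v}\Bigr)^{-1}
\]
for finite $v$. Condition (S1) follows from $B(M,M)\subseteq\OF$ and the Cauchy--Schwarz inequality. We have $H(a)=(\Nm\mathfrak v(M\cap a))^{1/d}\le X$, and each $G_{\sigma}$ is a Gram matrix of unit vectors. So this is an $(X,0)$-system. Since $M$ is definite, the rank of $G$ on a subset of $A$ equals the dimension of the span of that subset. Now apply Proposition \ref{prop:main}.
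\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We may assume $A\ne\emptyset$. Let $\mathcal U$ be the finite set of subspaces of dimension at most $J$ spanned by lines of $A$, and put $\eta=c\,m^{-\fl X}$. By Lemma \ref{lem:fractional} and the minimax theorem, there is a probability measure on $\mathcal U$ that gives mass at least $\eta$ to each of the sets
\[
\mathcal U_{a}=\{U\in\mathcal U\mid a\subseteq U\},\qquad a\in A.
\]
Suppose that these sets shatter $\{U_{1},\ldots,U_{t}\}$. Then
\[
U_{1}\supsetneq U_{1}\cap U_{2}\supsetneq\cdots\supsetneq U_{1}\cap\cdots\cap U_{t}\ne0,
\]
so $t\le J$. Thus the family $(\mathcal U_{a})$ has Vapnik--Chervonenkis dimension at most $J$.

By the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}, if a family of dimension at most $J$ consists of sets of measure at least $\eta$, then some set of $O(J\eta^{-1}\log(2J/\eta))$ points meets every member of the family. This gives the required subspaces.
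\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume $n\le m$ in (i) and (ii). The lattice $\bigwedge^{n}M$ is classic integral of rank at most $m^{n}$. If $N\in\mathcal S_{n}(M,X)$, then $\bigwedge^{n}N\in\mathcal S_{1}(\bigwedge^{n}M,X)$.

(i) Apply Theorem \ref{thm:cover} to $\bigwedge^{n}M$. Each resulting subspace may be assumed to be spanned by at most $J$ lines $\bigwedge^{n}FN_{i}$. If it contains $\bigwedge^{n}N$, then $N\subseteq\sum_{i}FN_{i}$.

(ii) Lemma \ref{lem:fractional} for the uniform measure, together with Lemma \ref{lem:boundedrank}, gives $|A|\le c^{-1}(X+1)^{Jd}m^{\fl X}$. Applying this to $\bigwedge^{n}M$, we see that $\mathcal S_{n}(M,X)$ has at most $c^{-1}(X+1)^{Jd}m^{n\fl X}$ primitive members.

Every $N\in\mathcal S_{n}(M,X)$ has index at most $Y=X^{d/2}$ in the primitive member $M\cap FN$. The Dirichlet series counting submodules of a lattice of rank $n$ by index is $\prod_{i=0}^{n-1}\zeta_{F}(s-i)$. Evaluating it at $s=n+1$, we see that at most $2^{nd}Y^{n+1}$ submodules have index at most $Y$. This proves (ii).

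(iii) The nonzero vectors in question span lines of $A$, by the inequality of arithmetic and geometric means. Apply Lemma \ref{lem:fractional} to the image in $A$ of the uniform measure on these vectors. It shows that a proportion at least $c\,m^{-\fl X}$ of them lie in a subspace of dimension at most $J$.

Let $q=\fl{2\sqrt X}+1$. The difference $y$ of two such vectors has $\Tr Q(y)\le4Xd$, whereas a nonzero $y\in qM$ has $\Tr Q(y)\ge q^{2}d$. So the vectors are distinct modulo $qM$, and the subspace contains at most $q^{Jd}$ of them.
\end{proof}

\begin{re}
Since the bounds do not depend on the field, one family of subspaces serves for all totally real extensions of $F$ at once. Let $\mathbb Q^{\mathrm{tr}}$ be the field of all totally real numbers. Let $\Sigma\subseteq\mathbb Q^{\mathrm{tr}}\otimes_{F}FM$ be the set of vectors $x$ that lie in $\mathcal O_{E}\otimes M$ and satisfy $\Nm_{E/\mathbb Q}Q(x)\le X^{[E:\mathbb Q]}$ for some totally real finite extension $E/F$. Let $t$ be the integer part of $Cm^{\fl X}\log2m$. Some finite subset $\Sigma_{0}\subseteq\Sigma$ is annihilated by the same forms of degree $t$ as $\Sigma$. By Theorem \ref{thm:cover}, $\Sigma_{0}$ lies in a union of $t$ subspaces of dimension at most $J$. Such a union is cut out by forms of degree $t$, so it contains $\Sigma$.
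\end{re}

\section{Proof of Theorems \ref{thm:ADC} and \ref{thm:components}}\label{sec:ADC}

By the Hasse--Minkowski theorem, a totally positive definite space of dimension at least $n+3$ represents every totally positive definite space of dimension $n$. We use this without further comment.

\begin{proof}[Proof of Theorem \ref{thm:ADC}(ii)]
By Siegel's formula \cite{Si}, the mass of the genus of $I_{3}$ is $c_{1}c_{2}^{d}\Delta_{F}^{3/2}\prod_{\mathfrak p}\alpha_{\mathfrak p}^{-1}$. Here $c_{1},c_{2}>0$ are absolute constants and the $\alpha_{\mathfrak p}$ are the local densities. For non-dyadic $\mathfrak p$ we have $\alpha_{\mathfrak p}=1-(\Nm\mathfrak p)^{-2}$. For dyadic $\mathfrak p$ the density can be computed modulo $8$, and the trivial bound for the number of solutions gives $\alpha_{\mathfrak p}\le8^{6[F_{\mathfrak p}:\mathbb Q_{2}]}$. Hence the genus has at least $c_{3}^{d}\Delta_{F}^{3/2}$ classes, with $c_{3}>0$ absolute.

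For each $N$ in this genus, $M$ represents $k(N\perp I_{n-3})$, and hence $kN$. Scaled by $2$, the lattice $kN$ has volume $8k^{6}\OF$. Distinct classes give distinct sublattices. So Theorem \ref{thm:count}(ii) yields
\[
c_{3}^{d}\,\delta_{F}^{3d/2}\le|\mathcal S_{3}(M^{(2)},8k^{6})|\le C^{d}m^{24k^{6}},
\]
where $C$ depends only on $k$. This is the assertion.
\end{proof}

For part (i) we need a special case of Oh's theorem \cite[Theorem 1.1]{Oh}. Let $\mathbf G$ be a split, simply connected, almost simple group of rank at least $2$ over $F_{\mathfrak p}$, with standard hyperspecial subgroup $\mathbf K_{\mathfrak p}$. Let $\alpha$ be the highest root, let $\lambda\ne0$ be an integer of $F_{\mathfrak p}$, and let $l$ be the $\mathfrak p$-adic order of $\lambda^{2}$. Suppose that a unitary representation $\pi$ of $\mathbf G(F_{\mathfrak p})$ has no nonzero invariant vector. Then all $\mathbf K_{\mathfrak p}$-fixed unit vectors $\varphi,\psi$ satisfy
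\begin{equation}\label{eq:oh}
|\ip{\pi(\alpha^{\vee}(\lambda))\varphi}{\psi}|\le(1+l)(\Nm\mathfrak p)^{-l/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ADC}(i)]
Put $m=8n$. Let $M=\OF\otimes E_{8}^{n}$, where $Q$ is one half of the usual form on the root lattice $E_{8}^{n}$, and let $V=FM$. For each finite $\mathfrak p$, the form on $M_{\mathfrak p}$ is equivalent to $x_{1}y_{1}+\cdots+x_{4n}y_{4n}$. So $\mathbf G=\mathrm{Spin}(V)$ is split at $\mathfrak p$, and the stabilizer $\mathbf K_{\mathfrak p}$ of $M_{\mathfrak p}$ is hyperspecial. Let $\mathbb A_{f}$ be the ring of finite adeles of $F$, and put $\mathbf K=\prod_{\mathfrak p}\mathbf K_{\mathfrak p}$.

Let $N$ be integral of rank $n$. We may assume $N\subseteq V$. The identity $\sum_{i\le j}a_{ij}x_{i}x_{j}=\sum_{i}x_{i}\sum_{j\ge i}a_{ij}x_{j}$ shows that $M_{\mathfrak p}$ represents $N_{\mathfrak p}$. By Witt's theorem, $N_{\mathfrak p}\subseteq g_{\mathfrak p}M_{\mathfrak p}$ for some $g_{\mathfrak p}\in O(V_{\mathfrak p})$, with $g_{\mathfrak p}=1$ for almost all $\mathfrak p$. The orthogonal complement of $N_{\mathfrak p}$ has dimension at least $3$. After composing with one of its isometries, we may assume that $g_{\mathfrak p}$ has trivial determinant and spinor norm \cite[91:6]{OM}. Thus $N\subseteq gM$ for some $g\in\mathbf G(\mathbb A_{f})$.

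Normalize the Haar measure so that the compact space $Y=\mathbf G(F)\backslash\mathbf G(\mathbb A_{f})$ has volume $1$. The Tamagawa number of $\mathbf G$ is $1$ \cite{We}, which gives the mass formula
\[
\operatorname{vol}(\mathbf K)^{-1}=\gamma_{n}^{d}\,\Delta_{F}^{m(m-1)/4}\,\zeta_{F}(4n)\prod_{i=1}^{4n-1}\zeta_{F}(2i),
\]
with $\gamma_{n}$ depending only on $n$. The finite group $\mathbf G(F)\cap g\mathbf Kg^{-1}$ acts on $gM/3gM$ with kernel $\{\pm1\}$, so its order is at most $2\cdot3^{m^{2}d}$. The same holds with $1$ in place of $g$. Hence the images of $\mathbf K$ and $g\mathbf K$ in $Y$ have measures
\[
\mu_{1},\mu_{2}\ge(C\delta_{F}^{m(m-1)/4})^{-d},
\]
where $C\ge1$ depends only on $n$. Let $\varphi_{1},\varphi_{2}$ be the indicator functions of these images.

Let $j\ge1$. For dyadic $\mathfrak p$ put $a_{\mathfrak p}=\alpha^{\vee}(2^{j})$, and for all other $\mathfrak p$ put $a_{\mathfrak p}=1$. In a hyperbolic basis of $M_{\mathfrak p}$, the element $a_{\mathfrak p}$ is diagonal with entries in $\{1,2^{\pm j}\}$. So $a=(a_{\mathfrak p})$ satisfies $a^{-1}M\subseteq2^{-j}M$.

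Let $\mathcal T$ be the operator on $\mathrm L^{2}(Y)^{\mathbf K}$ that averages right translations over $\mathbf Ka\mathbf K$. It is a product of local averaging operators at the dyadic primes. By strong approximation \cite[Theorem 7.12]{PR}, only the constant functions on $Y$ are invariant under a given $\mathbf G(F_{\mathfrak p})$. So \eqref{eq:oh} shows that the norm of $\mathcal T$ on functions of mean zero is at most
\[
\prod_{\mathfrak p\mid2}(1+2je_{\mathfrak p})\,2^{-j[F_{\mathfrak p}:\mathbb Q_{2}]}\le\Bigl(\frac{1+2j}{2^{j}}\Bigr)^{d}\le(3\cdot2^{-j/2})^{d},
\]
where $e_{\mathfrak p}$ is the ramification index. Take the least $j$ with $2^{j/2}>3C\delta_{F}^{m(m-1)/4}$. Then
\[
\ip{\mathcal T\varphi_{1}}{\varphi_{2}}\ge\mu_{1}\mu_{2}-(3\cdot2^{-j/2})^{d}\sqrt{\mu_{1}\mu_{2}}>0.
\]
So $\gamma g\in\mathbf Ka^{-1}\mathbf K$ for some $\gamma\in\mathbf G(F)$. It follows that $\gamma N\subseteq\gamma gM\subseteq2^{-j}M$.

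Finally, $4E_{8}\subseteq2\mathbb Z^{8}$. The form $Q$ on $2\mathbb Z^{8}$ is $2(x_{1}^{2}+\cdots+x_{8}^{2})$, which is a sum of eight squares of integral linear forms. Hence $I_{8n}$ represents $kN$ for $k=2^{j+2}$. This $k$ does not depend on $N$, and $k\le72C^{2}\delta_{F}^{m(m-1)/2}\le72C^{2}\delta_{F}^{32n^{2}}$.
\end{proof}

Corollary \ref{cor:ADC} follows at once from the two parts of Theorem \ref{thm:ADC}.

\begin{proof}[Proof of Theorem \ref{thm:components}]
By Theorem \ref{thm:ADC}(i) with $n=1$, there is an integer $k\le k_{0}(\delta)$ such that $I_{8}$ represents $k^{2}\beta$ for every totally positive $\beta\in\OF$. Let $M$ be universal of rank $m$. Apply Theorem \ref{thm:cover} to $M^{(2)}$ with $X=2k_{0}^{2}\delta$, and let $U_{1},\ldots,U_{t}$ be the resulting subspaces. It suffices to show that
\[
M'=I_{8}\perp(M\cap U_{1})\perp\cdots\perp(M\cap U_{t})
\]
is universal.

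Let $\alpha\in\OF$ be totally positive. If $\Nm\alpha>k^{2d}\Delta_{F}$, then Minkowski's theorem gives a nonzero $\gamma\in\OF$ such that $\alpha-k^{2}\gamma^{2}$ is totally positive, as in \cite{KY}. This lowers the trace. Repeating the step, we obtain $\alpha=\alpha_{0}+k^{2}\beta$, where $\beta\in\OF$ is zero or totally positive, and $\alpha_{0}$ is totally positive with $\Nm\alpha_{0}\le(k^{2}\delta)^{d}$.

Now $\alpha_{0}=Q(x)$ for some $x\in M$, and $\OF x\in\mathcal S_{1}(M^{(2)},X)$. So $x\in M\cap U_{i}$ for some $i$. Since $I_{8}$ represents $k^{2}\beta$, the lattice $M'$ represents $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHT} I. Balla, L. Hambardzumyan and I. Tomon, \emph{Factorization norm and an inverse theorem for MaxCut}, preprint (2025).

\bibitem{BPR} P. Berti, L. Pratelli and P. Rigo, \emph{Limit theorems for a class of identically distributed random variables}, Ann. Probab. \textbf{32} (2004), 2029--2052.

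\bibitem{BK} V. Blomer and V. Kala, \emph{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 239--252.

\bibitem{Cl} P. L. Clark, \emph{Euclidean quadratic forms and ADC forms I}, Acta Arith. \textbf{154} (2012), 137--159.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices V. Integral coordinates for integral lattices}, Proc. Roy. Soc. London Ser. A \textbf{426} (1989), 211--232.

\bibitem{GS} B. Green and T. Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. (2) \textbf{168} (2008), 1025--1054.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

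\bibitem{He} Z. He, \emph{On $n$-ADC integral quadratic lattices over algebraic number fields}, arXiv:2306.00334.

\bibitem{KKOY} V. Kala, S. D. Kominers, M. Oller and P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem{KP} V. Kala and D. Park, \emph{Regular quadratic lattices are rare over real quadratic fields}, arXiv:2611.27574.

\bibitem{KT} V. Kala and M. Tinkov\'a, \emph{Universal quadratic forms, small norms, and traces in families of number fields}, Int. Math. Res. Not. IMRN (2023), 7541--7577.

\bibitem{KY} V. Kala and P. Yatsyna, \emph{On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. \textbf{55} (2023), 854--864.

\bibitem{Mo} L. J. Mordell, \emph{A new Waring's problem with squares of linear forms}, Quart. J. Math. Oxford \textbf{1} (1930), 276--288.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

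\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{RS1} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024), 1--49.

\bibitem{RS2} O. Regev and N. Stephens-Davidowitz, \emph{A simple proof of a reverse Minkowski theorem for integral lattices}, J. Number Theory \textbf{279} (2026), 256--266.

\bibitem{Si} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen III}, Ann. of Math. (2) \textbf{38} (1937), 212--291.

\bibitem{We} A. Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.

\bibitem{Ya1} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239.

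\bibitem{Ya2} P. Yatsyna, \emph{Universal quadratic forms have unbounded rank in every degree}, arXiv:2611.39917.

\end{thebibliography}

\end{document}
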